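\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Finite Orbit Segments and Multiparameter Bifurcation\\ for Discrete Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Skiba and Waterstraat on bifurcation of homoclinic solutions of difference equations whose asymptotic stable bundles have different $J$-classes. The topological argument is carried out on finite orbit segments, and one decay estimate allows us to pass to the limit. No Fredholm operators, index bundle, inverse function theorem or Lyapunov--Schmidt reduction are needed. As a consequence, the nonlinearity has to be differentiable only at the origin.
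\end{abstract}

\section{Introduction}
The purpose of this note is to simplify the proof of the main theorem of Skiba and Waterstraat \cite{SW17} on bifurcation for families of difference equations
\begin{equation}\label{nonlin}
x_{n+1}=f_n(\lambda,x_n),\qquad n\in\Z.
\end{equation}
Here $x_n\in\R^N$, the parameter $\lambda$ varies in a compact space $\Lambda$, and $f_n(\lambda,0)=0$. A solution is \emph{homoclinic} if it tends to $0$ as $n\to\pm\infty$. When the linearisation at $0$ has hyperbolic limits at $\pm\infty$, their stable subspaces form two vector bundles over $\Lambda$. Roughly, the theorem says that non-zero homoclinic solutions bifurcate from $0$ if the $J$-homomorphism distinguishes these bundles. For $\Lambda=S^1$, results of this kind are due to Pejsachowicz \cite{P08} for differential equations and to Pejsachowicz and Skiba \cite{PS1,PS2} for difference equations.

All earlier proofs known to us treat \eqref{nonlin} as an operator equation in a space of infinite sequences. The one in \cite{SW17} has four parts. The nonlinear operator is shown to be continuously differentiable. Its derivatives at $0$ are shown to be Fredholm, and their index bundle is computed. A parametrised inverse function theorem then reduces the equation to a bundle of finite rank. Finally, Dold's theorem on fibre homotopy equivalences is applied. The last two parts are a case of Pejsachowicz's abstract bifurcation theorem \cite{P88,P11}. The extension to exponential dichotomies in \cite{SW20} follows the same plan. Recent work on differential equations by means of the Evans function \cite{PoS} or relative $K$-theory \cite{SSW} also relies on Fredholm theory.

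Of these four parts we keep only the last. We consider segments $(x_{-m},\dots,x_m)$ which start in the unstable subspace at $-\infty$ and end in the stable subspace at $+\infty$. They form a vector bundle of rank $2mN$ whose $KO$-class can be read off from the definition, and \eqref{nonlin} imposes $2mN$ equations on them. Dold's theorem applies directly to these equations. The only analysis that remains is to show that small solutions decay uniformly in $m$, so that limits can be taken.

The ingredients are known. Our boundary conditions are the projection boundary conditions used to compute connecting orbits numerically; see Beyn \cite{Beyn} and, for maps, Beyn and Kleinkauf \cite{BK} and H\"uls \cite{Huls}. Obtaining homoclinics as limits of solutions on growing intervals is familiar from Rabinowitz \cite{Rab}. The decay estimate is a variation of constants argument of the kind used for dichotomies \cite{Coppel}. We take the use of Dold's theorem from \cite{P11,SW17}. We also deform the equation to its linear part at one parameter value, a standard device of degree theory of which a variant appears in \cite{SW26}. What we have not seen elsewhere is their combination, in which the $J$-obstruction is applied before passing to infinite sequences.

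Section \ref{sec:thm} states the theorem and Section \ref{sec:proof} contains the whole proof. Section \ref{sec:ex} gives a non-smooth example. The remarks in Section \ref{sec:rem} include a short derivation of the index formula of \cite{SW17}, which our proof does not use.

Throughout, $|\cdot|$ is the Euclidean norm or the associated matrix norm. We write $c_0$ for the space of sequences $x=(x_n)_{n\in\Z}$ in $\R^N$ that tend to $0$ at $\pm\infty$, with the norm $\|x\|=\sup_n|x_n|$, and $\Theta^k$ for the product bundle $\Lambda\times\R^k$.

\section{The Main Theorem and a Corollary}\label{sec:thm}
Let $\Lambda$ be a compact connected CW complex. For $n\in\Z$, let $f_n\colon\Lambda\times\R^N\to\R^N$ be continuous and differentiable in the second variable, with derivative $Df_n$, and put $a_n(\lambda)=Df_n(\lambda,0)$. A matrix is \emph{hyperbolic} if it is invertible and its spectrum misses the unit circle. The assumptions of \cite{SW17} are the following.
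\begin{itemize}
\item[(A1)] Each $f_n$ vanishes on $\Lambda\times\{0\}$.
\item[(A2)] The families $\{f_n\}$ and $\{Df_n\}$ are uniformly equicontinuous on $\Lambda\times B$ for each compact $B\subset\R^N$.
\item[(A3)] As $n\to\pm\infty$, the matrices $a_n(\lambda)$ tend to hyperbolic matrices $a(\lambda,\pm\infty)$, uniformly in $\lambda$.
\item[(A4)] The stable subspaces of $a(\lambda,+\infty)$ and $a(\lambda,-\infty)$ have equal dimension.
\item[(A5)] For some $\lambda_0\in\Lambda$, the only $x\in c_0$ with $x_{n+1}=a_n(\lambda_0)x_n$ for all $n\in\Z$ is $x=0$.\footnote{The arXiv text of \cite{SW17} prints $n\in\mathbb N$ here. The condition is used there, and checked in the example, for $n\in\Z$.}
\end{itemize}

\begin{defi}
We call $\lambda^\ast\in\Lambda$ a \emph{bifurcation point} if $(\lambda^\ast,0)$ is a limit in $\Lambda\times c_0$ of solutions $(\lambda,x)$ of \eqref{nonlin} with $x\neq0$.
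\end{defi}

For a hyperbolic matrix $A$, let $P^s$ and $P^u=I-P^s$ be the spectral projections for the eigenvalues inside and outside the unit circle. Their images are the stable and unstable subspaces of $A$. For $A=a(\lambda,\pm\infty)$ we denote these by $E^s(\lambda,\pm\infty)$ and $E^u(\lambda,\pm\infty)$. The projections are continuous in $\lambda$, so we obtain vector bundles with $E^s(\pm\infty)\oplus E^u(\pm\infty)=\Theta^N$.

The group $\widetilde{KO}(\Lambda)$ consists of the virtual bundles $[E]-[F]$ with $E$ and $F$ of equal rank. Let $J(\Lambda)$ be its quotient by the subgroup generated by those $[E]-[F]$ for which the sphere bundles become fibre homotopy equivalent after trivial summands are added to $E$ and $F$ (see \cite{Atiyah}). The quotient map is denoted by $J$. For a bundle $E$ of rank $k$, one writes $J(E)=J([E]-[\Theta^k])$.

\begin{theorem}[{\cite[Theorem 2.2]{SW17}}]\label{thm:main}
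Assume \emph{(A1)--(A5)} and
\[J(E^s(+\infty))\neq J(E^s(-\infty)).\]
Then \eqref{nonlin} has a bifurcation point.
\end{theorem}

\begin{rem}\label{rem:more}
Write $f_n(\lambda,u)=a_n(\lambda)u+h_n(\lambda,u)$. By (A1), (A2) and the mean value inequality,
\begin{equation}\label{omega}
\omega(r):=\sup\Big\{\frac{|h_n(\lambda,u)|}{|u|}:\ n\in\Z,\ \lambda\in\Lambda,\ 0<|u|\le r\Big\}\longrightarrow0\quad\text{as }r\to0.
\end{equation}
Besides (A3)--(A5), our proof uses only \eqref{omega} and the continuity of each $a_n$ and $h_n$. It also gives a little more than stated: for \emph{every} sufficiently small $r>0$, there is a solution $(\lambda,x)\in\Lambda\times c_0$ of \eqref{nonlin} with $\|x\|=r$.
\end{rem}

The total Stiefel--Whitney class $w$ is an invariant of stable fibre homotopy type \cite{Thom} and hence factors through $J$. As in \cite{SW17}, this gives a computable criterion.

\begin{cor}\label{cor:sw}
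Theorem \ref{thm:main} and Remark \ref{rem:more} remain true if the condition on $J$ is replaced by $w(E^s(+\infty))\neq w(E^s(-\infty))$.
\end{cor}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We quote one classical result from topology (\cite{Dold55}; see also \cite[Theorem 6.3]{Dold63}).

\begin{theorem}[Dold]\label{thm:dold}
Let $\Gamma$ be a continuous map between two sphere bundles over a compact connected CW complex, covering the identity of the base. If $\Gamma$ is a homotopy equivalence on one fibre, then it is a fibre homotopy equivalence.
\end{theorem}

We attach an interval to $\Lambda$ at $\lambda_0$, along which the nonlinearity is switched off. That is, we consider
\begin{equation}\label{eq:t}
x_{n+1}=a_n(\lambda)x_n+t\,h_n(\lambda,x_n)
\end{equation}
for $(\lambda,t)$ in the compact metrisable space
\[\Lambda'=(\Lambda\times\{1\})\cup(\{\lambda_0\}\times[0,1]).\]
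For $m\ge1$, let $E_m$ be the vector bundle over $\Lambda$ with fibres
\[E_{m,\lambda}=\{x\in c_0:\ x_{-m}\in E^u(\lambda,-\infty),\ x_m\in E^s(\lambda,+\infty),\ x_n=0\text{ for }|n|>m\}.\]
An \emph{$m$-solution} is a triple $(\lambda,t,x)$ with $(\lambda,t)\in\Lambda'$ and $x\in E_{m,\lambda}$ that satisfies \eqref{eq:t} for $-m\le n<m$.

\subsubsection*{Step 1: Existence of $m$-solutions}

\begin{lemma}\label{lem:exist}
For all $m\ge1$ and $r>0$ there is an $m$-solution with $\|x\|=r$.
\end{lemma}

\begin{proof}
By definition, $E_m\cong E^u(-\infty)\oplus\Theta^{(2m-1)N}\oplus E^s(+\infty)$. Its rank is $d=2mN$ by (A4), and
\begin{equation}\label{class}
J([E_m]-[\Theta^d])=J\big([E^s(+\infty)]-[E^s(-\infty)]\big)\neq0.
\end{equation}
Radial projection identifies $S=\{(\lambda,x)\in E_m:\|x\|=r\}$ with the sphere bundle of $E_m$. Define
\[G_t\colon E_m\to\R^d,\qquad G_t(\lambda,x)=\big(x_{n+1}-a_n(\lambda)x_n-t\,h_n(\lambda,x_n)\big)_{-m\le n<m}.\]
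Suppose that the lemma fails. Then $G_1$ has no zero on $S$, and no $G_t$ with $t\in[0,1]$ has a zero on the fibre $S_{\lambda_0}$. In particular, the linear map $G_0(\lambda_0,\cdot)\colon E_{m,\lambda_0}\to\R^d$ is injective, hence bijective. So the maps $G_t/|G_t|\colon S_{\lambda_0}\to S^{d-1}$ form a homotopy that starts at a homeomorphism. By Theorem \ref{thm:dold},
\[S\to\Lambda\times S^{d-1},\qquad(\lambda,x)\mapsto\Big(\lambda,\frac{G_1(\lambda,x)}{|G_1(\lambda,x)|}\Big)\]
is a fibre homotopy equivalence. This contradicts \eqref{class}.
\end{proof}

\subsubsection*{Step 2: Uniform decay}

\begin{lemma}\label{lem:decay}
There are $\rho>0$ and a compact subset $K$ of the unit sphere of $c_0$ such that $x/\|x\|\in K$ for every $m\geq 1$ and every $m$-solution $(\lambda,t,x)$ with $0<\|x\|\le\rho$.
\end{lemma}

\begin{proof}
The matrices $a(\lambda,\pm\infty)$ and their inverses form a compact set of hyperbolic matrices. Hence, for some $q\in(0,1)$, none of them has an eigenvalue in $q\le|z|\le1$. The formula $A^jP^s=\frac1{2\pi i}\int_{|z|=q}z^j(z-A)^{-1}dz$, applied to $A$ and to $A^{-1}$, gives a constant $C>0$ with
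\begin{equation}\label{hyp}
|A^jP^s|+|A^{-j}P^u|\le Cq^j\qquad\text{for all }j\ge0\text{ and all }A=a(\lambda,\pm\infty).
\end{equation}
Put $\varepsilon=(1-q)/(4C)$. By (A3) and \eqref{omega}, we can choose an integer $p\ge1$ and $\rho>0$ such that
\[Cq^p\le\tfrac14\qquad\text{and}\qquad|a_k(\lambda)-a(\lambda,\pm\infty)|+\omega(\rho)\le\varepsilon\quad\text{for }\pm k\ge p,\ \lambda\in\Lambda.\]
We claim that every $m$-solution with $\|x\|\le\rho$ satisfies
\begin{equation}\label{half}
|x_n|\le\tfrac12\max_{|k-n|\le p}|x_k|\qquad\text{for }|n|\ge2p.
\end{equation}

We may assume that $|n|\le m$, since otherwise $x_n=0$. Let $A=a(\lambda,\pm\infty)$, where the sign is that of $n$, and put $e_k=x_{k+1}-Ax_k$. Then
\begin{equation}\label{voc}
x_n=A^pP^sx_{n-p}+A^{-p}P^ux_{n+p}+\sum_{k=n-p}^{n-1}A^{n-1-k}P^se_k-\sum_{k=n}^{n+p-1}A^{n-1-k}P^ue_k,
\end{equation}
because both sums telescope.

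The boundary conditions remove all terms with $k$ outside $[-m,m)$. Indeed, an index $k\ge m$ can occur only for $n>0$ and only in the second sum. In that case $x_k,x_{k+1}\in E^s(\lambda,+\infty)$, so $P^ue_k=0$. An index $k<-m$ can occur only for $n<0$ and only in the first sum. In that case $x_k,x_{k+1}\in E^u(\lambda,-\infty)$, so $P^se_k=0$.

At each remaining index $k$, equation \eqref{eq:t} holds. As $k$ has the sign of $n$ and $|k|\ge p$, we get $|e_k|\le\varepsilon|x_k|$. Now \eqref{hyp} and \eqref{voc} give
\[|x_n|\le\Big(Cq^p+\frac{C\varepsilon}{1-q}\Big)\max_{|k-n|\le p}|x_k|,\]
which proves \eqref{half}.

By \eqref{half} and induction on $j$, the sequence $x/\|x\|$ belongs to
\[K=\{y\in c_0:\ \|y\|=1,\ |y_n|\le2^{-j}\text{ whenever }|n|\ge(j+1)p,\ j=0,1,2,\dots\}.\]
This set is closed and bounded and has uniformly small tails, so it is compact.
\end{proof}

\subsubsection*{Step 3: Passing to the limit}
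Fix $r\in(0,\rho]$. The two lemmas provide, for each $m$, an $m$-solution in the compact set $\Lambda'\times rK$. Let $(\lambda^r,t^r,x^r)$ be the limit of a subsequence as $m\to\infty$. Then $x^r\in rK$, so $x^r\in c_0$ and $\|x^r\|=r$. As $a_n$ and $h_n$ are continuous, the limit satisfies \eqref{eq:t} for every $n\in\Z$.

Suppose that $\lambda^r=\lambda_0$ for a sequence of radii $r\to0$. For these radii, $y^r=x^r/r\in K$ satisfies
\[|y^r_{n+1}-a_n(\lambda_0)y^r_n|\le\omega(r),\qquad n\in\Z.\]
A subsequence converges to some $y\in K$. Then $\|y\|=1$ and $y_{n+1}=a_n(\lambda_0)y_n$ for all $n$, contrary to (A5).

For all small $r$ we therefore have $\lambda^r\neq\lambda_0$, and so $t^r=1$. Thus $x^r$ is a homoclinic solution of \eqref{nonlin} of norm $r$ for the parameter $\lambda^r$. Since $\Lambda$ is compact, $\lambda^r$ converges along some sequence $r\to0$, and the limit is a bifurcation point. This proves Theorem \ref{thm:main} and the assertions of Remark \ref{rem:more}.\qed

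\section{An Example without Assumption (A2)}\label{sec:ex}
We borrow the linear part from \cite[Section 6]{SW17}. Let $\Lambda=S^1$ and $N=2$, let $R_\theta$ be the rotation through the angle $\theta$, and put
\[A(e^{i\theta})=R_{\theta/2}\begin{pmatrix}1/2&0\\0&2\end{pmatrix}R_{-\theta/2},\qquad
a_n(\lambda)=\begin{cases}A(\lambda),&n\ge0,\\A(1),&n<0.\end{cases}\]
Then (A3) and (A4) hold. So does (A5) with $\lambda_0=1$, where the system is autonomous and hyperbolic. The bundle $E^s(-\infty)$ is trivial. The fibre of $E^s(+\infty)$ over $e^{i\theta}$ is spanned by $(\cos\frac\theta2,\sin\frac\theta2)$, so this is the M\"obius bundle and $w_1(E^s(+\infty))\neq0$.

Let $g_n\colon S^1\times\R^2\to\R^2$ be any uniformly bounded sequence of continuous maps. Then \eqref{omega} holds for
\[x_{n+1}=a_n(\lambda)x_n+|x_n|^2g_n(\lambda,x_n),\]
and Corollary \ref{cor:sw} yields a bifurcation point. The $g_n$ may be nowhere differentiable, and they need not be equicontinuous, so the reduction by the inverse function theorem is not available in general.

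\section{Concluding remarks}\label{sec:rem}
We end with the two other general theorems of \cite{SW17}.
\begin{itemize}
\item The bound for the covering dimension of the bifurcation set, \cite[Theorem 2.7]{SW17}, is deduced there from Theorem \ref{thm:main} by Poincar\'e--Lefschetz duality. That deduction can be used unchanged.

\item The index formula \cite[Theorem 3.2]{SW17} states that, under (A3), the operators on $c_0$ given by $(L_\lambda x)_n=x_{n+1}-a_n(\lambda)x_n$ are Fredholm, and that
\[\ind(L)=[E^s(+\infty)]-[E^s(-\infty)].\]
It too can be read off from finite segments. By definition, $\ind(L)=[L^{-1}(V)]-[\Lambda\times V]$ for any finite-dimensional $V$ such that $\im L_\lambda+V=c_0$ for all $\lambda$. Compact perturbations affect neither this class nor the Fredholm property. Multiplication by a null sequence of matrices is compact, so we may assume, as in \cite{SW17}, that $a_n(\lambda)=a(\lambda,+\infty)$ for $n\ge0$ and $a_n(\lambda)=a(\lambda,-\infty)$ for $n<0$.

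Let $V\cong\R^N$ consist of the sequences supported at $0$. For $y\in c_0$ and $A=a(\lambda,\pm\infty)$, the usual formula
\[x^\pm_n=\sum_{k<n}A^{n-1-k}P^sy_k-\sum_{k\ge n}A^{n-1-k}P^uy_k\]
defines, by \eqref{hyp}, a solution in $c_0$ of $x_{n+1}-Ax_n=y_n$. The sequence $x$ that agrees with $x^-$ for $n\le0$ and with $x^+$ for $n\ge1$ satisfies $L_\lambda x-y\in V$. Hence $\im L_\lambda+V=c_0$. Moreover, $x\mapsto(x_0,x_1)$ maps $L_\lambda^{-1}(V)$ isomorphically onto $E^u(\lambda,-\infty)\oplus E^s(\lambda,+\infty)$. So $L_\lambda$ is Fredholm, and
\[\ind(L)=[E^u(-\infty)]+[E^s(+\infty)]-[\Theta^N]=[E^s(+\infty)]-[E^s(-\infty)].\]
\end{itemize}

\end{document}
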